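\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CI}{\widehat{\mathrm{CI}}}
\newcommand{\MB}{\mathrm{Med}\mbox{-}\mathrm{bias}}

\title{\bf A Short Proof that Honest Inference is Equivalent to Median Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kuchibhotla, Balakrishnan and Wasserman says that a functional admits honest confidence intervals exactly when it admits a median regular estimator. We give a short, self-contained proof in which both directions come from one construction: the hull of $\sqrt n$ intervals or estimates, each computed from $\sqrt n$ observations. We also show that the original definition of a non-trivial estimator is too weak for the theorem to hold, and we supply the missing clause.
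\end{abstract}

\section{Introduction}
A confidence interval can have the right limiting coverage under each distribution in a model and yet, at every sample size, cover badly under some of them. Intervals whose guarantee is uniform over the model are called honest \citep{li1989}. \citet{kbw2022}, henceforth KBW, characterized the functionals for which such intervals exist. They showed that honest inference at one level, honest inference at all levels, and the existence of an estimator with uniformly vanishing median bias are equivalent. \citet{jain2023} gave a multivariate extension.

The proof of KBW splits the sample into just enough batches to reach a prescribed level $\alpha$, and then applies a coverage theorem for the HulC \citep{hulc2021}. The resulting error bound grows with the number of batches. They therefore estimate that number, replace the error sequence by a monotone envelope, and tune a threshold $\alpha_n\to0$ to the envelope. Since $\alpha_n$ is unknown, they also nest the intervals over a continuum of levels before extracting an estimator. The multivariate argument likewise passes through a vanishing level $\alpha_n$.

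Is any of this calibration needed? We show that it is not. Suppose only that each batch errs to a given side with probability at most some $c<1$. Then the hull of $\lfloor\sqrt n\rfloor$ batches misses the target with probability tending to zero. This one interval is valid at all levels at once, and a randomly chosen end point of it is median regular.

The ingredients are known. Hulls of independent estimates are the basis of the HulC, which has a precursor in \citet{hartigan1969}. \citet{devroye2016} build intervals for a mean from batch quantiles under a similar two-sided condition. The random end point and the pooling of independent intervals both appear in KBW (Lemma~1 and the remark after it). Our contribution is to let the number of batches grow regardless of the level, which removes the rest of the argument.

The statement needs one correction. With the definitions exactly as printed in KBW,\footnote{We refer throughout to the arXiv text and have not compared the wording of the journal version.} the implication from estimators to intervals is false, because a ``non-trivial'' estimator may take both of the values $\pm\infty$. We give a counterexample and exclude this behavior. The other implications are proved with no added hypothesis.

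\section{Definitions and Main Result}
Let $X_1,X_2,\ldots$ be independent with common distribution $P\in\cP$, and let $\theta(P)\in\mathbb{R}$ be the target. As in KBW, estimators and end points of intervals take values in $[-\infty,\infty]$ and may be randomized. A confidence interval that contains no real number is always replaced by $[0,0]$, which cannot reduce coverage. The median bias of an estimator $\widehat\theta_n$ based on $n$ observations is
\[
\MB_P(\widehat\theta_n)=\Bigl(\tfrac12-\min\bigl\{\PP_P(\widehat\theta_n\le\theta(P)),\,\PP_P(\widehat\theta_n\ge\theta(P))\bigr\}\Bigr)_+ .
\]

\begin{definition}
An estimator sequence $\{\widehat\theta_n\}$ is \textbf{median regular} if $\sup_{P\in\cP}\MB_P(\widehat\theta_n)\to0$.
\end{definition}

\begin{definition}
A confidence interval procedure $\{\CI_{\alpha,n}:\alpha\in[0,1],\,n\ge1\}$ is \textbf{uniformly valid at level $\gamma$} if
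\[
\limsup_{n\to\infty}\,\sup_{P\in\cP}\PP_P\bigl(\theta(P)\notin\CI_{\gamma,n}\bigr)\le\gamma.
\]
It is \textbf{uniformly valid} if, for some sequence $\tau_n\to0$ not depending on $P$,
\[
\sup_{\alpha\in[\tau_n,1]}\,\sup_{P\in\cP}\Bigl(\PP_P\bigl(\theta(P)\notin\CI_{\alpha,n}\bigr)-\alpha\Bigr)_+\to0.
\]
\end{definition}

\begin{definition}\label{def:nontrivial}
An interval $[L,U]$ is \textbf{non-trivial} if $L$ is almost surely finite or $U$ is almost surely finite. An estimator $\widehat\theta$ is \textbf{non-trivial} if it is finite with positive probability and
\begin{equation}\label{eq:clause}
\PP_P(\widehat\theta=-\infty)=0\quad\mbox{or}\quad\PP_P(\widehat\theta=\infty)=0.\tag{$*$}
\end{equation}
These conditions are imposed separately for each $P\in\cP$, each sample size and each level.
\end{definition}

Apart from clause~\eqref{eq:clause}, these are the definitions of KBW.

\begin{thm}\label{thm:main}
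Let $\cP$ be any set of distributions and let $\gamma\in(0,1)$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item Some non-trivial confidence interval procedure is uniformly valid at level $\gamma$.
\item Some non-trivial confidence interval procedure is uniformly valid.
\item Some non-trivial estimator sequence is median regular.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:proof} and does not use the discussion that follows.

\paragraph{Why clause~\eqref{eq:clause} is needed.}
Without~\eqref{eq:clause}, statement (3) holds in every model. Ignore the data, return $0$ with probability $1/n$, and otherwise return $\pm\infty$ with equal probabilities. The median bias is at most $1/(2n)$.

Statement (1), however, fails for the mean over all finitely supported distributions, by the argument of \citet{bahadur1956}. Suppose that $[L,U]$, based on $n$ observations, has miscoverage at most $\beta<1$ throughout this model. The distribution $(1-\varepsilon)\delta_0+\varepsilon\delta_{t/\varepsilon}$ has mean $t$ and gives the all-zero sample with probability at least $(1-\varepsilon)^n$. Hence $(1-\varepsilon)^n\,\PP_{\delta_0}(t\notin[L,U])\le\beta$. Letting $\varepsilon\to0$ and then $t\to\pm\infty$ gives
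\begin{equation}\label{eq:bs}
\PP_{\delta_0}(U<\infty)\le\beta\quad\mbox{and}\quad\PP_{\delta_0}(L>-\infty)\le\beta,\tag{$\dagger$}
\end{equation}
so neither end point is almost surely finite. Thus (3) must be strengthened. Clause~\eqref{eq:clause} strengthens it by no more than is necessary, since the theorem shows that (1) yields an estimator satisfying the clause.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We abbreviate $\theta(P)$ to $\theta$.

\subsection{An Intermediate Lemma}
Let $L_m\le U_m$ be statistics of a sample of size $m$, possibly equal. Compute them on $B$ disjoint batches of size $m$, with fresh randomization for each batch, and form the hull
\[
H_{B,m}=\Bigl[\min_{1\le j\le B}L_m^{(j)},\ \max_{1\le j\le B}U_m^{(j)}\Bigr].
\]
For $L_m=U_m$, the next bound is a cruder form of Lemma~1 of \citet{hulc2021}.

\begin{lemma}\label{lem:hull}
If $\PP_P(L_m>\theta)\le c$ and $\PP_P(U_m<\theta)\le c$, then $\PP_P(\theta\notin H_{B,m})\le2c^B$.
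\end{lemma}
\begin{proof}
The hull misses $\theta$ only if every $L_m^{(j)}$ lies above $\theta$ or every $U_m^{(j)}$ lies below $\theta$. By independence, each of these events has probability at most $c^B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $m=\lfloor\sqrt n\rfloor$. The hull $H_{m,m}$ uses $m^2\le n$ observations, and $m\to\infty$ with $n$.

\paragraph{(1) $\Rightarrow$ (3):}
Let $[L_m,U_m]$ be the given interval at level $\gamma$. For all large $m$ and all $P\in\cP$, it misses $\theta$ with probability at most $c=(1+\gamma)/2<1$, so Lemma~\ref{lem:hull} applies. Let $\widehat\theta_n$ be an end point of $H_{m,m}$ chosen by an independent fair coin. When $\theta\in H_{m,m}$, the left end point is at most $\theta$ and the right one is at least $\theta$. Hence
\[
\min\bigl\{\PP_P(\widehat\theta_n\le\theta),\,\PP_P(\widehat\theta_n\ge\theta)\bigr\}\ \ge\ \tfrac12\,\PP_P(\theta\in H_{m,m})\ \ge\ \tfrac12-c^m,
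\]
and the median bias is at most $c^m\to0$, uniformly in $P$.

If $L_m$ is almost surely finite, so is the left end point of the hull. Then $\widehat\theta_n>-\infty$ almost surely, and $\widehat\theta_n$ is finite with probability at least $1/2$. The case of $U_m$ is symmetric, so $\widehat\theta_n$ is non-trivial.

\paragraph{(3) $\Rightarrow$ (2):}
Take $L_m=U_m=\widehat\theta_m$. For all large $m$ and all $P\in\cP$ the median bias is at most $1/4$, so Lemma~\ref{lem:hull} applies with $c=3/4$. Report $H_{m,m}$ at every level. Its miscoverage is at most $2(3/4)^m\to0$, uniformly in $P$, so the procedure is uniformly valid, even with $\tau_n=0$.

If $\widehat\theta_m>-\infty$ almost surely, then the left end point of the hull is almost surely finite unless the hull is $[\infty,\infty]$, in which case we report $[0,0]$. The other case of~\eqref{eq:clause} is symmetric, so the interval is non-trivial.

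\paragraph{(2) $\Rightarrow$ (1):}
We have $\gamma\in[\tau_n,1]$ for all large $n$, so the same procedure works.\hfill$\square$

\begin{remark}[Intervals that vary with the level]
\normalfont
Reporting a single interval is only a convenience. Given (3), use at level $\alpha$ the usual HulC number of batches with a cap, $B=\min\{\lceil\log_2(2/\alpha)\rceil,m\}$, each of size $\lfloor n/B\rfloor\ge m$. Let $s=\sup_{k\ge m}\sup_{P\in\cP}\MB_P(\widehat\theta_k)$, which tends to zero. Once $s\le1/4$, Lemma~\ref{lem:hull} and the mean value theorem bound the miscoverage by
\[
2(\tfrac12+s)^B\ \le\ 2^{1-B}+2sB(\tfrac34)^{B-1}\ \le\ \alpha+2^{1-m}+8s
\]
for all $\alpha$ and $P$. So the HulC itself witnesses (2), as it does in KBW.
\end{remark}

\begin{remark}[Other meanings of non-triviality]
\normalfont
An end point of the hull is finite whenever the corresponding end points of all the batches are. The same proof therefore gives the theorem when estimators and both end points must be almost surely finite. It also does so when estimators and some end point need only be finite with positive probability.

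The wording of KBW could also be read as letting the sample decide which end point is finite. That reading does not rescue the printed statement. By~\eqref{eq:bs}, both end points are infinite with positive probability when $\beta<1/2$, so (2) still fails for the mean. Meanwhile the printed (3) always holds, and so does (1) for $\gamma\ge1/2$, by a coin toss between $[-\infty,0]$ and $[0,\infty]$.

The one implication left undecided on that reading is (1) $\Rightarrow$ (2) for $\gamma<1/2$, and it is true. Use $m$ or $m-1$ batches, whichever is odd, and replace the minimum and maximum by medians; this is a majority vote as in \citet{gasparin2024}. The result covers $\theta$ whenever most batch intervals do, which has probability tending to one uniformly by Chebyshev's inequality. It is the whole line only if some batch interval is, because two majorities intersect.
\end{remark}

\section{Summary and Conclusions}
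The equivalence of honest inference and median regularity follows from one bound on the hull of independent batches, with $\lfloor\sqrt n\rfloor$ batches of size $\lfloor\sqrt n\rfloor$. The constructions use no knowledge of $\cP$, of $\gamma$, or of the rate at which the given procedure attains its guarantee. The same bound gives the finite sample version noted by KBW. With $B$ times as much data, an interval with miscoverage at most $\gamma$ yields an estimator with median bias at most $\gamma^B$, and an estimator with median bias at most $\delta<1/2$ yields an interval with miscoverage at most $2(1/2+\delta)^B$.

Like the original theorem, this argument concerns existence only. It makes no claim about the width of the intervals, and the question of optimal constructions raised by KBW is not addressed here.

\end{document}
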